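\documentclass{aastex631}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Near-Optimal Model-Independent Chromatic Microlensing Search: Guaranteed Sensitivity to Every Thin Lens of Bounded Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass distribution that microlenses a gravitational wave (GW) is unknown, so a search should not assume it. Model-independent searches have been run on LIGO-Virgo-KAGRA data, but with no guarantee that they would detect an arbitrary lens. We construct a search with such a guarantee and prove that it is optimal up to a logarithm. We first show that every thin lens of bounded mass, with or without a strong-lensing background, acts as a train of echoes whose summed amplitude beyond delay $\tau$ is $O(\ln\tau/\tau)$. In Gaussian noise and with unknown source parameters, our search then detects every such lens whose residual signal-to-noise ratio (SNR) exceeds $C\rho^{1/6}(\ln\rho)^{5/12}$, where $\rho$ bounds the unlensed SNR. No search can do better than $c\rho^{1/6}$. Residual cross-correlation and all other quadratic statistics need at least $c\rho^{1/5}$, whatever their window or weights. The results are analytic, and no strain data are reanalyzed.
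\end{abstract}

\section{Introduction}\label{sec:intro}

A gravitational wave (GW) is diffracted when it passes a mass whose Schwarzschild radius is comparable to its wavelength. The strain is then multiplied by a complex amplification factor $F(f)$ \citep{TN03}, which carries information about compact objects and dark matter on small scales. Real lenses can be clumpy, asymmetric and embedded in a galaxy, so the form of $F$ is not known in advance.

\citet[hereafter CM25]{CM25} made the first model-independent search for this effect. Using $\mu$-\texttt{GLANCE} \citep{CM24}, they cross-correlated the Hanford and Livingston residuals of 72 events up to GWTC-3 and found no significant lensing. Interest has since centered on GW231123 \citep{LVK25,CM26,Liu26}, and several flexible methods have appeared \citep{ZS26,CL26,Wad26,RJ26}. To our knowledge, two questions remain open. Can a search be guaranteed to find a lens of arbitrary structure, so that a null result excludes it? And how sensitive can such a search be?

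In this work we answer both questions for lenses of bounded total mass. The main new ingredient is a bound on the late response of a lens that uses only the positivity of its mass. It requires no symmetry, no weak-lensing expansion and no geometrical-optics limit.

Section \ref{sec:basics} states this bound and defines the search statistics. Section \ref{sec:sens} proves the detection guarantee and the matching limit on all searches. Section \ref{sec:comp} compares the result with earlier methods, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Basics of the echo search technique}\label{sec:basics}

Measure the lens-plane position $x$ from the unperturbed ray, in units for which the geometric delay is $|x|^2/2$. The thin-lens amplification factor is
\begin{equation}\label{eq:F}
F(f)=\frac{f}{i}\int e^{2\pi i fT(x)}d^2x,\qquad T=\tfrac12x\cdot Ax-\psi,\qquad
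\psi(x)=\int\ln\frac{|x-x'|}{\max(\sqrt m,|x'|)}\,d\nu(x').
\end{equation}
The integral is taken with a smooth cutoff that is sent to infinity. The denominator in $\psi$ only fixes the origin of time. We call a lens \emph{admissible} if it meets two conditions.
\begin{enumerate}
\item The measure $\nu$, which is $4G/c^3$ times the redshifted projected mass, is positive and has total at most $m=4GM/c^3\simeq20\,\mu{\rm s}\,(M/M_\odot)$. Its support is bounded but may have any size, shape and position. Point masses are allowed.
\item The symmetric matrix $A$, which describes external convergence and shear, has eigenvalues with modulus in $[1/\Lambda,\Lambda]$ for a fixed $\Lambda\ge1$. Minima, saddles and maxima of a strong lens are all included. For an isolated lens $A$ is the identity.
\end{enumerate}
Let the analysis band be $[f_1,f_2]$ with $f_1>0$, and put $\Delta=1/f_2$ and $\mu=mf_2$. Since $m$ is only an upper bound, we may take $\mu\ge1$.

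\begin{theorem}\label{th:echo}
Every admissible lens has an expansion $F(f)=\sum_{k\in\mathbb Z}c_ke^{2\pi ifk\Delta}$ on the band, with
\begin{equation}\label{eq:tail}
\sum_k|c_k|\le C_1\mu,\qquad \eta(K)\equiv\sum_{|k|>K}|c_k|\le C_1\mu^2\,\frac{\ln(1+K)}{K}\quad(K\ge1).
\end{equation}
The constant $C_1\ge1$ depends only on $\Lambda$ and $f_2/f_1$.
\end{theorem}
The proof is in Appendix \ref{app:echo}. The theorem bounds the sum of the late \emph{amplitudes}, which is stronger than bounding their power. Late echoes can therefore carry appreciable power only if one of them is loud. This suggests adding up the power at short delays and looking for a single echo at long delays.

We write the network data as $d=s+\xi$, where $\xi$ is stationary Gaussian noise with known spectra $S_i$. Define
\begin{equation}
\langle g,h\rangle=4\sum_i\int_{f_1}^{f_2}\frac{g_i^*h_i}{S_i}\,df,\qquad (g|h)={\rm Re}\langle g,h\rangle,\qquad \|g\|^2=(g|g),
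\end{equation}
so that $(g|\xi)$ has variance $\|g\|^2$. Any number of detectors is allowed, including one.

Take a template $\hat h$ of unit norm, with delayed copies $\hat h_t=e^{2\pi ift}\hat h$. Take also a finite-dimensional real subspace $\mathcal T$ of signals to be regarded as unlensed, and integers $K'>K\ge1$. Let $P_0$ be the orthogonal projection onto $\mathcal T$, and let $P$ be the one onto
\begin{equation}
\mathcal V=\mathcal T+{\rm span}_{\mathbb C}\{\hat h_{k\Delta}:|k|\le K\}.
\end{equation}
The two statistics are
\begin{equation}\label{eq:XY}
X=\|(P-P_0)d\|,\qquad Y=\max_{K<|k|\le K'}\big|\langle\hat h_{k\Delta},(1-P)d\rangle\big|.
\end{equation}
Let $D=\dim\mathcal V-\dim\mathcal T\le4K+2$. For a false-alarm probability $\alpha$, set
\begin{equation}
a=\ln(2/\alpha),\qquad X_0^2=D+2\sqrt{Da}+2a,\qquad Y_0^2=2\ln(4K'/\alpha).
\end{equation}
The \emph{echo test with margin} $\epsilon\ge0$ flags the data if $X>X_0+\epsilon$ or $Y>Y_0+\epsilon$. The margin will absorb waveform errors.

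\section{Application to arbitrary lenses and unknown sources}\label{sec:sens}

Let $\mathcal S$ be the set of unlensed network waveforms of unit norm, and let $\mathcal C$ be the set of their real multiples. We assume that $\mathcal S$ is a Lipschitz image of a compact subset of $\mathbb R^{p-1}$, so that there are $p$ source parameters including the amplitude. Precession and higher harmonics are allowed.

A lensed signal is $s=Fh$, with $F$ admissible, $h\in\mathcal C$ and $\|h\|\le\rho$, where $\rho\ge3$. Its \emph{residual SNR} is what remains after the best unlensed fit,
\begin{equation}
\delta(s)=\min_{g\in\mathcal C}\|s-g\|.
\end{equation}
We require a search to flag each unlensed signal of norm at most $\rho$ with probability at most $\alpha=1.35\times10^{-3}$, the one-sided $3\sigma$ level used by CM25. Its \emph{threshold} is the least $\delta$ such that every lensed signal with $\delta(s)>\delta$ is flagged with probability at least $0.9$. A null result then excludes all such signals at 90\% confidence. Let $\delta_*$ be the infimum of the thresholds of all possible searches.

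For the lower bounds we need a smoothness condition. Call $\hat h\in\mathcal S$ \emph{regular} if $\mathcal C$ is a $C^1$ submanifold near $\hat h$, and $\langle e,\hat h_t\rangle=O(t^{-2})$ for each vector $e$ in its tangent space, which contains $\hat h$. The decay holds when the waveforms and the weights $1/S_i$ are smooth in $f$ and the weights taper to zero at the band edges. The correlation time $t_c=\int|\langle\hat h,\hat h_t\rangle|\,dt$ is then finite.

\begin{theorem}[Main result]\label{th:main}
(a) Let $Z=\rho\mu^2$. The search of Section \ref{sec:bank} has threshold at most
\begin{equation}\label{eq:upper}
C\,Z^{1/6}(\ln Z)^{5/12},
\end{equation}
where $C$ depends only on $\Lambda$, $f_2/f_1$ and $\mathcal S$.

(b) If $\mathcal S$ contains a regular waveform, then for fixed $m$ and all sufficiently large $\rho$,
\begin{equation}\label{eq:lower}
\delta_*\ge\tfrac15\,(\rho m/t_c)^{1/6}.
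\end{equation}
\end{theorem}
The smallest fractional distortion that can be detected without a lens model therefore scales as $\rho^{-5/6}$, up to a logarithm. For a distortion of exactly known shape it scales as $\rho^{-1}$.

\subsection{Microlensing detection with one template}\label{sec:one}

\begin{proposition}\label{pr:one}
Let $\alpha,\beta\in(0,1)$ and $b=\ln(1/\beta)$.

(i) If $s$ is within $\epsilon$ of $\mathcal T$, the echo test flags with probability at most $\alpha$.

(ii) Suppose that $s$ is within $\epsilon$ of $s'=\rho'F\hat h+v$, with $|\rho'|\le\rho$ and $v\in\mathcal T$. The test flags with probability at least $1-\beta$ if
\begin{equation}\label{eq:power}
\|(1-P_0)s'\|^2\ge\lambda+2\rho\,\eta(K)\big(Y_0+2\epsilon+\sqrt{2b}\big)+\rho^2\eta(K')^2,
\end{equation}
where $\lambda=4\sqrt D(\sqrt a+\sqrt b)+4a+8b+8\epsilon(X_0+\epsilon)$.
\end{proposition}

\noindent\emph{Proof.} We use three facts. First, changing $d$ by a vector of norm $\epsilon$ changes $X$ and $Y$ by at most $\epsilon$. Second, the real and imaginary parts of $\langle\hat h_{k\Delta},(1-P)\xi\rangle$ are Gaussian with covariance at most the identity, so its modulus exceeds $y$ with probability at most $e^{-y^2/2}$. Third, a $\chi^2$ variable with $D$ degrees of freedom and noncentrality $\lambda_1$ obeys \citep[Lemma 8.1]{Bir01}
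\begin{equation}\label{eq:birge}
\Pr\!\big[\chi^2\ge D+\lambda_1+2\sqrt{(D+2\lambda_1)y}+2y\big]\le e^{-y},\qquad
\Pr\!\big[\chi^2\le D+\lambda_1-2\sqrt{(D+2\lambda_1)y}\big]\le e^{-y}.
\end{equation}

For $s\in\mathcal T$, the last two facts give $\Pr[X>X_0]\le\alpha/2$ and $\Pr[Y>Y_0]\le2K'e^{-Y_0^2/2}=\alpha/2$. The first fact then gives (i).

For (ii), it suffices that the data $s'+\xi$ exceed $X_0+2\epsilon$ or $Y_0+2\epsilon$. Put
\[
\lambda_1=\|(P-P_0)s'\|^2,\qquad s_\perp=(1-P)s',\qquad Y_s=\max_{K<|k|\le K'}|\langle\hat h_{k\Delta},s_\perp\rangle|.
\]
By Equation \eqref{eq:birge} and $2\sqrt{2\lambda_1b}\le\lambda_1/2+4b$, with probability at least $1-\beta$ we have
\[
X^2>D+\lambda_1/2-2\sqrt{Db}-4b.
\]
The right side is at least $(X_0+2\epsilon)^2$ if $\lambda_1\ge\lambda$. Likewise, the second fact gives the required probability if $Y_s\ge Y_0+2\epsilon+\sqrt{2b}$.

It remains to show that one of these two cases occurs. The vector $s_\perp$ is orthogonal to $v$ and to every term of $F\hat h$ with $|k|\le K$. Hence
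\[
\|s_\perp\|^2=(s_\perp|s')=\rho'\sum_{|k|>K}(s_\perp|c_k\hat h_{k\Delta})\le\rho\,\eta(K)\,Y_s+\rho\,\eta(K')\,\|s_\perp\|,
\]
which gives $\|s_\perp\|^2\le2\rho\,\eta(K)Y_s+\rho^2\eta(K')^2$. Since $\|(1-P_0)s'\|^2=\lambda_1+\|s_\perp\|^2$, the failure of both cases would contradict Equation \eqref{eq:power}. \hfill$\square$

\subsection{Unknown source parameters and waveform systematics}\label{sec:bank}

In practice one would take $\hat h$ to be the best fit and $\mathcal T$ the tangent space of $\mathcal C$ there. That is the usual linear-signal approximation. Because lensing can bias the best fit, we prove Theorem \ref{th:main}(a) without it.

\medskip
\noindent\emph{Proof of Theorem \ref{th:main}(a).} Choose a bank $\hat h^1,\dots,\hat h^J\in\mathcal S$ such that every element of $\mathcal S$ is within $1/(C_1\mu\rho)$ of a member. The Lipschitz assumption allows $J\le C(\mu\rho)^p$. Set
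\[
K=\lceil(Z\ln Z)^{2/3}\rceil,\qquad K'=\lceil Z^2\rceil.
\]
For each pair $(i,j)$, run the echo test with $\mathcal T=\mathbb R\hat h^i$, template $\hat h^j$, margin $1$ and false-alarm probability $\alpha/J$. Declare lensing if, for every $i$, some pair $(i,j)$ is flagged.

An unlensed signal is within $1$ of $\mathbb R\hat h^i$ for some $i$. By Proposition \ref{pr:one}(i), the probability that any of the $J$ tests with this $i$ flags is at most $\alpha$.

Since $|F|\le C_1\mu$, a lensed signal $s$ is within $1$ of $s'=\rho'F\hat h^j$ for some $j$. The distance from $s'$ to each line $\mathbb R\hat h^i$ is at least $\delta(s)-1$. Apply Proposition \ref{pr:one}(ii) to this $j$ and every $i$, with $\beta=0.1/J$. The quantities $a$, $b$ and $Y_0^2$ are $O(\ln Z)$. By Theorem \ref{th:echo},
\[
\sqrt D+\rho\,\eta(K)\le C(Z\ln Z)^{1/3},\qquad \rho\,\eta(K')\le C.
\]
The right side of Equation \eqref{eq:power} is therefore at most $CZ^{1/3}(\ln Z)^{5/6}$. Once $\delta(s)-1$ exceeds its square root, all $J$ of these tests flag with probability at least $0.9$. \hfill$\square$

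\medskip
The source family, and hence the signal duration, enters this bound only through $\ln J$.

Waveform systematics are handled by the margin. If the true signal, lensed or not, is within $\epsilon$ of its model, the same proof works with margin $1+\epsilon$. The false-alarm guarantee is unchanged, and Equation \eqref{eq:upper} keeps its form for $\epsilon\le\sqrt{\ln Z}$. One may also discard the merger, as CM25 do, by taking $f_2$ to be the frequency of the innermost stable circular orbit.

\subsection{Characterization of the hardest lenses}\label{sec:hard}

The limit on all searches comes from lenses that divide their mass among many faint echoes at unpredictable delays. Concentric rings provide such lenses.

\begin{lemma}\label{le:ring}
Fix $m$, and let $m\le\tau_0\le\tau_1<\dots<\tau_n\le2\tau_0$. There is an admissible isolated lens for which
\begin{equation}\label{eq:ring}
\rho F\hat h=\rho\hat h+r+O(\rho/\tau_0^2),\qquad r=\sum_{i=1}^n\rho_i\hat h_{\tau_i},\qquad \rho_i=\frac{\rho m}{2n\tau_i}.
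\end{equation}
The error is in norm and is uniform in $n$ and the $\tau_i$. Suppose also that $\hat h$ is regular, and that $\rho\to\infty$ with $\rho/\tau_0^2$ bounded and $\|r\|\to\infty$. Then $\delta(\rho F\hat h)=(1+o(1))\|r\|$.
\end{lemma}
The proof is in Appendix \ref{app:ring}.

\medskip
\noindent\emph{Proof of Theorem \ref{th:main}(b).} Take $\hat h$ regular and put
\[
n=\big\lfloor(\rho m/8t_c)^{1/3}\big\rfloor,\qquad \tau_0=\frac{\rho m}{2n},\qquad L=\frac{\tau_0}{n}.
\]
Then $\tau_0\asymp\rho^{2/3}$, $L\asymp\rho^{1/3}$ and $\rho_i\in[1/2,1]$. The error in Equation \eqref{eq:ring} tends to zero, so it changes every probability by $o(1)$.

Divide $[\tau_0,2\tau_0]$ into $n$ blocks of length $L$. Draw the $\tau_i$ independently, with $\tau_i$ uniform on the first half of block $i$. Let $r$ and $r'$ come from any two draws. Delays in blocks $i\ne j$ differ by at least $L|i-j|/2$, so by regularity the terms with $i\ne j$ contribute $O(n/L^2)=o(1)$ to $(r|r')$. In particular $\|r\|^2\ge n/4-o(1)$. For large $\rho$, every draw therefore has $\delta>\sqrt n/3>(\rho m/t_c)^{1/5\cdot5/6}/5=(\rho m/t_c)^{1/6}/5$.

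Let $\mathcal L$ be the likelihood ratio of the random signal $\rho\hat h+r$ against the unlensed signal $\rho\hat h$, and let $\mathbb E_0$ denote expectation under the latter. A Gaussian integral gives $\mathbb E_0\mathcal L^2=\mathbb E\,e^{(r|r')}$ for independent draws. The density of $\tau_i-\tau_i'$ is at most $2/L$, and $e^y\le1+2|y|$ for $|y|\le1$. Hence
\[
\mathbb E_0\mathcal L^2\le e^{o(1)}\Big(1+\frac{4t_c}{L}\Big)^n\le\exp\Big(\frac{8t_cn^3}{\rho m}+o(1)\Big)\le e^{1+o(1)}.
\]
By the Cauchy--Schwarz inequality, a search with false-alarm probability $\alpha$ flags this random signal with probability at most $\sqrt{e\alpha}+o(1)<0.07$. Some draw is flagged with no greater probability. \hfill$\square$

\section{Comparison with previous microlensing searches}\label{sec:comp}

Many existing statistics are quadratic in the residual. They include the summed cross-correlation of CM25 and \citet{CM26}, excess power \citep{And01}, and the standard signal-consistency tests \citep{All05,Mes17}. They also include a $\chi^2$ on any fixed basis, such as the stellar-field basis of \citet{ZS26}. A second approach filters the data with one delayed copy of the template \citep{Wad26,RJ26}. We now show that each approach, used alone, has a blind spot.

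For this comparison, linearize the fit about a regular $\hat h$ with tangent space $\mathcal T$. The residual is then $Qd$, where $Q=1-P_0$. A \emph{quadratic search} computes $S=(d|Bd)$, where $B=QBQ\neq0$ is symmetric and of finite rank. It flags the data when $S$ is more than $3\sigma_0$ from its unlensed mean, where $\sigma_0^2=2\,{\rm tr}B^2$ is the unlensed variance.

\begin{proposition}\label{pr:others}
Fix $m$ and let $\rho\to\infty$.

(i) Every quadratic search has threshold at least $c\rho^{1/5}$, with $c>0$ independent of $B$. This holds even if $B$ is tuned to $\rho$ and $m$.

(ii) For every $\theta>0$ there are admissible lenses with $\delta(s)\ge c_\theta\rho^{1/4}$ and $|\langle\hat h_t,Qs\rangle|\le\theta$ for all $t$. Such a lens changes the matched-filter output of the residual by at most $\theta$ at every delay.
\end{proposition}
The proof is in Appendix \ref{app:ring}. For large $\rho$, Theorem \ref{th:main}(a) guarantees that our search detects the lenses of both parts.

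Cross-correlation also pays a penalty for signal duration, which can be quantified at any SNR. A signal $s$ shifts the mean of $S$ by $(s|Bs)$ and adds $4\|Bs\|^2$ to its variance. By Chebyshev's inequality, a detection probability of $0.9$ requires
\begin{equation}\label{eq:cheb}
(s|Bs)^2+4\|Bs\|^2\ge7.1\,\sigma_0^2.
\end{equation}
Up to normalization, the statistic of CM25 is the sum of the products of $N$ whitened residual samples from two detectors. Here $N$ is twice the bandwidth times the duration. Before projection, this form has $N$ eigenvalues $1/2$ and $N$ eigenvalues $-1/2$. Projecting out $p$ directions lowers ${\rm tr}B^2$ by at most $p/2$, so $\sigma_0^2\ge N-p$. With $\delta=\|Qs\|$, the left side of Equation \eqref{eq:cheb} is at most $\delta^4/4+\delta^2$. Cross-correlation therefore needs
\begin{equation}\label{eq:cc}
\delta^2\ge\sqrt{28.4\,(N-p)}-2
\end{equation}
for \emph{any} lens. This $N^{1/4}$ scaling is familiar from excess-power searches \citep{And01}. The number of degrees of freedom of $X$ is instead set by the range of lensing delays.

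\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Signal & Band (Hz) & Duration (s) & $N$ & Cross-correlation: necessary $\delta$ & Echo test: sufficient $\sqrt{\lambda_1}$\\
\hline
GW190408\_181802 & 20--77 & 1.05 & $1.2\times10^2$ & 7.2 & 8.6\\
GW190917\_114630 & 20--319 & 20 & $1.2\times10^4$ & 24 & 9.9\\
$1.4+1.4\,M_\odot$ & 20--1024 & 158 & $3.2\times10^5$ & 54 & 11.7\\
$1.4+1.4\,M_\odot$ & 5--1024 & 6400 & $1.3\times10^7$ & 138 & 11.7\\
\hline
\end{tabular}
\caption{Residual SNR for 90\% detection at $3\sigma$, with a linearized fit and $p=15$. The fifth column is Equation \eqref{eq:cc}. The last column follows directly from Equation \eqref{eq:birge} with $\epsilon=0$ and $K=\lceil f_2\times30\,{\rm ms}\rceil$. It refers to the part of the residual spanned by echoes within about $\pm30$ ms, which is all of $\delta$ if the lens response lies in that range. Durations are leading-order chirp times. The first two rows use the masses and frequency cuts of CM25.}
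\label{tab}
\end{table}

Table \ref{tab} evaluates the two bounds. For the short signal GW190408\_181802 they establish no gain. For GW190917\_114630, the residual SNR needed for short-delay lenses falls by a factor of at least $2.4$. Cross-correlation would need a residual of SNR 24 there, which is louder than the event itself, so its null result excludes little. For neutron-star binaries the factor exceeds $4.6$ from 20 Hz and $11$ from 5 Hz.

Proposition \ref{pr:others} does not cover the multi-image Bayes factor of \citet{Liu23,Liu26} or the asymmetry ratio of \citet{CL26}. These have been applied over a preset range of delays and come with no guarantee for arbitrary lenses. Theorem \ref{th:main}(b) applies to them, so no extension of either can improve on our rate by more than a logarithm. A method tuned to a particular lens population can still be more sensitive to that population.

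Several ingredients of this work are borrowed. The description of a lens by its time-domain response goes back to \citet{UG95}. The statistic $Y$ is close to the two-image statistics cited above, and $X$ is a relative of the autocorrelation test of \citet{Mes17}. Combining a $\chi^2$ with a maximum, and bounding all tests through $\mathbb E_0\mathcal L^2$, are standard in minimax testing \citep{Bar02,IS03}. The exponent $5/6$ is the known rate for the corresponding Besov class \citep{LS99}. What is new is that every admissible lens lies in such a class up to a logarithm (Theorem \ref{th:echo}), and that physical lenses realize its hardest cases (Lemma \ref{le:ring}).

\section{Conclusions and Future Prospects}\label{sec:conc}

We have given a microlensing search whose false-alarm and detection probabilities are guaranteed for every thin lens of bounded mass. Its threshold in residual SNR grows as $\rho^{1/6}$ up to a logarithm. No search has a smaller exponent, and every quadratic search, including residual cross-correlation, has a larger one. The search also works with a single detector and avoids the $N^{1/4}$ penalty on long signals.

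The results have limits. We assume stationary Gaussian noise and a single lens plane. The constant in Equation \eqref{eq:upper} has not been evaluated, and a factor $(\ln\rho)^{5/12}$ separates the two bounds. The exponents $1/6$ and $1/5$ are close, so at present SNRs the gain in Table \ref{tab} matters more than the gain in exponent. The bank construction uses $J^2$ tests and has not been optimized for cost. We have not analyzed data and make no claim about whether any event is lensed.

The next step is to run the single-template test on the public catalogs, with its background measured in real noise. Table \ref{tab} suggests starting with the lightest binaries, and the advantage will grow for the much longer signals expected in next-generation detectors.

\appendix

\section{Proof of the echo bound}\label{app:echo}

Choose the unit of time so that $m=1$ and $\Delta=1/\mu\le1$. In this appendix, constants $C$ depend only on $\Lambda$ and $f_2/f_1$. Stationary phase is not available, because the shear of an arbitrary lens is unbounded. We instead integrate by parts in such a way that second derivatives of $\psi$ appear only through $\nabla^2\psi=2\pi\nu\ge0$.

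\paragraph{Step 1: bounds on the potential.}
Let $U(x)=\int d\nu(x')/|x-x'|$, so that $|\nabla\psi|\le U$. Among sets $E$ of given area $|E|$, the integral $\int_Ed^2x/|x-x'|$ is largest for a disc centered on $x'$. Thus
\begin{equation}\label{eq:U}
\int_EU\,d^2x\le2\sqrt{\pi|E|}.
\end{equation}
The triangle inequality gives $|x-x'|\le(1+|x|)\max(1,|x'|)$ and $\max(1,|x'|)\le1+|x|+|x-x'|$. With Jensen's inequality, these imply
\begin{equation}\label{eq:psi}
-\ln\big[1+(1+|x|)U(x)\big]\le\psi(x)\le\ln(1+|x|).
\end{equation}
For $R\ge1$, put $\ell=\ln(1+4R^2)$ and $E_R=\{|x|\le2R:\psi<-\ell\}$. Then $\psi\le\ell$ on $|x|\le4R$, and $U>R$ on $E_R$. Equation \eqref{eq:U} now gives
\begin{equation}\label{eq:bad}
|E_R|\le4\pi/R^2.
\end{equation}

\paragraph{Step 2: one annulus.}
Fix a smooth radial function $\zeta$ with values in $[0,1]$, equal to $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Put $\chi_0=\zeta$ and $\chi_j(x)=\zeta(x/2^j)-\zeta(x/2^{j-1})$ for $j\ge1$. The partial sums of the $\chi_j$ are the cutoffs in Equation \eqref{eq:F}. We claim that, for $j\ge1$, $R=2^j$ and any smooth $\Phi$,
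\begin{equation}\label{eq:ann}
\Big|\int\chi_j\,\Phi''(T)\,d^2x\Big|\le\frac{C}{R^2}\big(\|\Phi\|_\infty+\|\Phi'\|_\infty+\ell\,\|\Phi''\|_\infty\big).
\end{equation}
It suffices to treat smooth $\nu$. Mollification preserves positivity and total mass, and the mollified potentials converge almost everywhere along a subsequence, so dominated convergence gives the general case.

We first fill in the deep potential wells. Let $\Theta$ be smooth and convex, with $0\le\Theta'\le1$, $\Theta\ge-2\ell$, and $\Theta(t)=t$ for $t\ge-\ell$. Put $\tilde\psi=\Theta(\psi)$, $v=\nabla\tilde\psi$ and $\tilde T=\frac12x\cdot Ax-\tilde\psi$. By Equation \eqref{eq:bad}, replacing $T$ by $\tilde T$ changes the integral in Equation \eqref{eq:ann} by at most $8\pi\|\Phi''\|_\infty/R^2$.

We have $|v|\le U$ and $\nabla^2\tilde\psi=\Theta''|\nabla\psi|^2+\Theta'\nabla^2\psi\ge0$ everywhere, and $|\tilde\psi|\le2\ell$ on $|x|\le4R$. Put $\zeta_R=\zeta(x/2R)$. Equation \eqref{eq:U} and integration by parts give, in turn,
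\begin{align}
\int_{|x|\le4R}|v|&\le8\pi R,\label{eq:e1}\\
\int\zeta_R\nabla^2\tilde\psi&=-\int\nabla\zeta_R\cdot v\le C,\label{eq:e2}\\
\int\zeta_R|v|^2&=-\int\tilde\psi\,\big(\zeta_R\nabla^2\tilde\psi+\nabla\zeta_R\cdot v\big)\le C\ell.\label{eq:e3}
\end{align}

Let $q=Ax$, so that $\nabla\tilde T=q-v$ and $|q|\asymp R$ on the support of $\chi_j$. Define $W=\chi_j/|q|^2$ and $H=\nabla\cdot(Wq)$. Both are $O(R^{-2})$, with gradients $O(R^{-3})$. The divergence of $\Phi'(\tilde T)W(q+v)$ integrates to zero, and $(q-v)\cdot(q+v)=|q|^2-|v|^2$. Therefore
\[
\int\chi_j\Phi''(\tilde T)=\int W|v|^2\Phi''(\tilde T)-\int\big(W\nabla^2\tilde\psi+\nabla W\cdot v\big)\Phi'(\tilde T)-\int H\Phi'(\tilde T).
\]
By Equations \eqref{eq:e1}--\eqref{eq:e3}, the first two terms have moduli at most $C\ell\|\Phi''\|_\infty/R^2$ and $C\|\Phi'\|_\infty/R^2$. For the third, integrate the divergence of $\Phi(\tilde T)Hq/|q|^2$ to get
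\[
\int H\Phi'(\tilde T)=\int H\,\frac{q\cdot v}{|q|^2}\,\Phi'(\tilde T)-\int\Phi(\tilde T)\,\nabla\cdot\frac{Hq}{|q|^2}.
\]
The first term here has modulus at most $C\|\Phi'\|_\infty/R^2$, by Equation \eqref{eq:e1}. The second has an integrand $O(\|\Phi\|_\infty R^{-4})$ on an area $O(R^2)$. This proves Equation \eqref{eq:ann}.

\paragraph{Step 3: the coefficients.}
Let $G(f)$ be a smooth function of $f/f_2$ that equals $1$ on the band and is supported in $(f_1/2,\,f_2+f_1/2)$. Put $g(t)=\Delta\int G(f)e^{2\pi ift}df$. For $f$ in the band, $G(f+lf_2)=0$ for every integer $l\ne0$. Poisson summation therefore gives
\[
\sum_kg(t-k\Delta)\,e^{2\pi ifk\Delta}=e^{2\pi ift}.
\]
Differentiating in $t$ shows that the part of $F$ cut out by $\chi_j$ has coefficients
\[
c_k^{(j)}=-\frac1{2\pi}\int\chi_j\,g'(T-k\Delta)\,d^2x.
\]
The function $g$ is a Schwartz function of $t/\Delta$. Since $G$ vanishes near $f=0$, $g$ has a primitive $g_1$ that is $\Delta$ times such a function.

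Choose phases $\sigma_k$ with $\sigma_kc_k^{(j)}=|c_k^{(j)}|$, and set $\Phi(t)=\sum_k\sigma_kg_1(t-k\Delta)$. Then $\|\Phi\|_\infty\le C\Delta$, $\|\Phi'\|_\infty\le C$ and $\|\Phi''\|_\infty\le C\mu$. Equation \eqref{eq:ann} yields
\begin{equation}\label{eq:cj}
\sum_k|c_k^{(j)}|\le C\mu\,(j+1)\,4^{-j}.
\end{equation}
This also holds for $j=0$, because $\chi_0$ is supported on an area $4\pi$. Thus $c_k=\sum_jc_k^{(j)}$ represents $F$, and $\sum_k|c_k|\le C\mu$.

\paragraph{Step 4: the tail.}
If $K<(4\Lambda+8)\mu$, the second bound in Equation \eqref{eq:tail} follows from the first. Otherwise let $R=2^{j_0}$ be the largest power of two with $(2\Lambda+4)R^2\le K\Delta/2$, so that $R^2\asymp K/\mu$. There are three contributions to $\eta(K)$.
\begin{enumerate}
\item By Equation \eqref{eq:cj}, the annuli with $j>j_0$ give at most $C\mu^2\ln(1+K)/K$. The other $\chi_j$ sum to $\zeta(x/R)$, which is supported in $|x|\le2R$.
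\item In this disc but outside $E_R$, we have $|T|\le2\Lambda R^2+\ell\le K\Delta/2$. Hence $\sum_{|k|>K}|g'(T-k\Delta)|\le C\mu/K^2$, and integration gives at most $C/K$.
\item On $E_R$ we use $\sum_k|g'(T-k\Delta)|\le C\mu$. By Equation \eqref{eq:bad}, this set gives at most $C\mu^2/K$.
\end{enumerate}
Adding these proves Theorem \ref{th:echo}. \hfill$\square$

\section{Ring lenses and the limits of earlier statistics}\label{app:ring}

\paragraph{Proof of Lemma \ref{le:ring}.}
Take $n$ thin rings of mass $m/n$ centered on the origin, at $u=u_1<\dots<u_n$, where $u=|x|^2/2$ and $u_1\ge m$. By Equation \eqref{eq:F},
\[
T(u)=u-\frac{m}{2n}\sum_{u_i<u}\ln\frac{u}{u_i},\qquad \frac{dT}{du}=1-\frac{m(u)}{2u}\in[\tfrac12,1],
\]
where $m(u)$ is the enclosed mass. A ring does not affect $T$ inside it, so the $u_i$ can be chosen successively to give $T(u_i)=\tau_i$. Then $\tau_i\le u_i\le4\tau_0$, and hence $u_i-\tau_i\le(m/2)\ln4$.

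Let $I(\tau)=du/dT$ at $T=\tau$. Integration by parts gives
\[
F(f)=-2\pi if\int_0^\infty e^{2\pi if\tau}I(\tau)\,d\tau=1+\int_0^\infty e^{2\pi if\tau}\,dI(\tau).
\]
The term from the cutoff vanishes in the limit, by one further integration by parts. The jump of $I$ at $\tau_i$ is $(m/2n\tau_i)(1+O(m/\tau_0))$. These jumps give $r$, with a total error $O(\tau_0^{-2})$ in $F$.

Between the jumps, $-I'=I^3m(u)/2u^2$. This function starts at zero, rises by $O(1/n\tau_0^2)$ at each ring, decreases elsewhere and tends to zero. Its total variation is therefore $O(\tau_0^{-2})$, and so is its Fourier transform for $f\ge f_1$. This proves Equation \eqref{eq:ring}.

Now let $P_0$ project onto the tangent space at a regular $\hat h$. Then $\|P_0r\|\le C\sum_i\rho_i/\tau_0^2=O(\rho/\tau_0^3)\to0$, and $\|r\|/\rho\le m/2\tau_0\to0$. For a $C^1$ submanifold, the distance from $\hat h+w$ to $\mathcal C$ is $\|(1-P_0)w\|+o(\|w\|)$. Take $w=(F-1)\hat h$ and multiply by $\rho$ to obtain $\delta=(1+o(1))\|r\|$. \hfill$\square$

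\paragraph{Proof of Proposition \ref{pr:others}(i).}
Define $\rho_0=\rho m/2\tau_0$, and choose $\tau_0$ so that $\rho_0^2\sqrt{t_c/\tau_0}=1$. Then $\tau_0\asymp\rho^{4/5}$ and $\rho_0\asymp\rho^{1/5}$. By Lemma \ref{le:ring}, a single ring with any delay $t\in[\tau_0,2\tau_0]$ has $\delta\ge(1/2-o(1))\rho_0$.

Let $B$ have orthonormal eigenvectors $e_j$ with eigenvalues $B_j$, and put $\|B\|_2^2=\sum_jB_j^2=\sigma_0^2/2$. Let $w_j$ be the average of $(e_j|\hat h_t)^2$ over $t\in[\tau_0,2\tau_0]$. Bessel's inequality gives $\sum_jw_j\le1$.

The spectrum $4\sum_i|\hat h_i|^2/S_i$ is the Fourier transform of $\langle\hat h,\hat h_t\rangle$, so it is at most $t_c$. Parseval's theorem and the Cauchy--Schwarz inequality then give $\int|\langle e_j,\hat h_t\rangle|^2dt\le t_c$, so $w_j\le t_c/\tau_0$. Writing a bar for the average over $t$,
\[
\overline{|(r|Br)|}\le\rho_0^2\sum_j|B_j|w_j\le\rho_0^2\|B\|_2\sqrt{t_c/\tau_0}=\|B\|_2,\qquad
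\overline{\|Br\|}\le\rho_0\|B\|_2\sqrt{t_c/\tau_0}=\frac{\|B\|_2}{\rho_0}.
\]
We have $B\hat h=0$. The error in Equation \eqref{eq:ring} is $O(\rho^{-3/5})$, which changes these quantities by $o(\|B\|_2)$. Some delay therefore gives $|(s|Bs)|+2\|Bs\|\le(1+o(1))\,\sigma_0/\sqrt2$. This violates Equation \eqref{eq:cheb}, so that lens is detected with probability below $0.9$. \hfill$\square$

\paragraph{Proof of Proposition \ref{pr:others}(ii).}
Fix $L$ so large that $\sum_{j\ne0}|\langle\hat h,\hat h_{jL}\rangle|\le1/2$. For a small constant $\theta'>0$, take $n=\lceil\sqrt{\rho/\theta'}\rceil$, $\tau_0=nL$ and $\tau_i=\tau_0+iL$. Then $\rho_i\asymp\theta'$, and the error in Equation \eqref{eq:ring} is $O(\theta')$.

The choice of $L$ gives $\|r\|^2\ge\frac12\sum_i\rho_i^2\ge c\,\theta'^{3/2}\rho^{1/2}$, so $\delta\ge c_\theta\rho^{1/4}$ by Lemma \ref{le:ring}. By regularity, $\sum_i|\langle\hat h_t,\hat h_{\tau_i}\rangle|$ is bounded uniformly in $t$ and $n$, and $\|P_0r\|\to0$. Hence $|\langle\hat h_t,Qs\rangle|\le C\theta'+o(1)$ for all $t$. Taking $\theta'$ small enough completes the proof. \hfill$\square$

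\end{document}
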